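\documentclass[final]{aipproc}
\layoutstyle{6x9}
\usepackage{amsmath,amssymb}
\def\tl{\widetilde\lambda}
\def\e{\epsilon}
\def\ve{\varepsilon}
\def\ang#1{\langle #1\rangle}
\def\F{{\cal F}}
\def\N{{\cal N}}
\def\Res{\mathop{\rm Res}}

\begin{document}

\title{Closing the One-Loop Bootstrap for Gluon Amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\classification{11.15.Bt, 11.55.Bq, 12.38.Bx}
\keywords{Perturbative QCD, on-shell recursion, complex factorization}
{address={}}

\begin{abstract}
On-shell recursion for the rational terms of one-loop gluon amplitudes needs two
ingredients that have not been established for general helicities: the
non-standard poles at complex collinear momenta, and the behavior at large shift
parameter. I derive both, for any number of gluons and any helicities. The double
pole of the scalar-loop amplitude and the single pole beneath it are given by a
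four-dimensional tree amplitude integrated over a triangle. The amplitude vanishes
under a large $[-,+\rangle$ shift of adjacent legs. A single two-line recursion
relation then suffices, with no ansatz, auxiliary recursion or off-shell input. As
an application, I give the non-standard pole of an infinite series of NMHV
amplitudes in closed form.
\end{abstract}

\maketitle

\section{Introduction}

Nearly every measurement at the LHC is interpreted with the help of one-loop QCD
amplitudes. Their logarithms and dilogarithms follow from four-dimensional
unitarity~\cite{Unitarity}. For the remaining rational terms there are two main
on-shell approaches: (a) cuts in more than four dimensions, and (b) recursion
relations like those of Britto, Cachazo, Feng and Witten~\cite{BCFW}. The first has
long provided a general algorithm~\cite{Ddim}. The second~\cite{BDK1,BDK2,BDK3}, the
`unitarity bootstrap' reviewed by Kosower~\cite{Source}, produced the maximally
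helicity-violating (MHV) amplitudes for any number of gluons~\cite{AllMHV}.

The bootstrap needs to know how an amplitude behaves at complex momenta, and here
there are two gaps. When $\ang{12}\to0$ with $[12]$ fixed, an amplitude can have a
double pole, and also `unreal' single poles that are invisible for real momenta.
Its behavior at large shift parameter $z$ is not fixed by factorization either.
Berger, Bern, Dixon, Forde and Kosower~\cite{General} worked around these problems
with a pair of recursion relations and some empirical rules. One of these rules is
that amplitudes vanish under a large $[-,+\rangle$ shift.

Later work has filled the gaps in special cases. Vaman and Yao~\cite{VY} used the
space-cone gauge to treat both problems for amplitudes with at most one negative
helicity. Boels~\cite{Boels} studied large shifts of loop integrands and their
relation to integrated amplitudes. Dunbar, Perkins and
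collaborators~\cite{Augmented} compute the pole beneath the double pole case by
case from off-shell currents, noting the lack of a general theorem.

The closest earlier work comes from chiral algebras. Costello and
Paquette~\cite{CP} discovered that the one-loop collinear singularities of
self-dual gauge theory contain terms with {\it two\/} collinear particles.
Bittleston, Costello and Zeng~\cite{BCZ} wrote these terms for momentum eigenstates
and matched them to a non-factorizing space-time diagram, and Fern\'andez and
Paquette~\cite{FP} extended the algebra to all orders. The two-particle term below
is the counterpart of theirs. These results concern form factors of the self-dual
theory, which at one loop yield QCD amplitudes with a single negative helicity.

Here I fill both gaps for arbitrary helicities, where the amplitudes have branch
cuts. Theorem~1 gives the complex collinear poles in terms of on-shell amplitudes,
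and Theorem~2 proves the large-$z$ rule for adjacent legs. I then assemble the
recursion relation and work out examples. External quarks and higher loops are not
treated.

\section{The Scalar Loop}

The gluon and quark loops in an $n$-gluon amplitude are combinations of
supersymmetric contributions, fixed by their four-dimensional cuts, and the loop of
a massless complex scalar~\cite{Unitarity,Five}. Only the scalar loop needs a
recursion. I write its unrenormalized color-ordered amplitude as $ic_\Gamma M_n$,
with $c_\Gamma=r_\Gamma/(4\pi)^{2-\e}$ and
$r_\Gamma=\Gamma(1+\e)\Gamma^2(1-\e)/\Gamma(1-2\e)$, and the gluon tree amplitude as
$iA_n$. The regularization scale is set to one. Momenta are outgoing,
$s_{ij}=\ang{ij}[ji]$, and $2\ell\cdot(\lambda\tl)=\langle\lambda|\ell|\tl]$.

Let $x_j=k_1+\cdots+k_j$, with indices mod $n$, and $x_{ij}=x_j-x_i$. Let $J_{ij}$ be
the tree current~\cite{BG} of gluons $i+1,\ldots,j$. For one gluon it is
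$\ve^+=q\tl/\ang{q\lambda}$ or $\ve^-=\lambda\tilde q/[\tl\tilde q]$, with reference
spinors $q$, $\tilde q$. A composite current of momentum $K$ obeys
$K^2J-(K\cdot J)K=S$, where
\begin{align}
S={}&\sum\big[(J'\!\cdot\! J'')(K'-K'')+J'\!\cdot\!(K'+2K'')\,J''
      -J''\!\cdot\!(2K'+K'')\,J'\big]\nonumber\\
&+\sum\big[2(J'\!\cdot\! J''')J''-(J'\!\cdot\! J'')J'''-(J''\!\cdot\! J''')J'\big].
\label{source}
\end{align}
The sums run over ordered splittings into two and three currents. In Feynman gauge
$K\cdot J=0$. A tree amplitude is $A=2\ve\cdot S$, with $\ve$ the polarization of the
remaining leg.

The loop momentum has a four-dimensional part $\ell$ and a $(-2\e)$-dimensional part
$\mu$. Define
\[
D_j=(\ell-x_j)^2-\mu^2,\qquad
W_{ij}=(2\ell-x_i-x_j)\cdot J_{ij}-\sum_{i<m<j}J_{im}\cdot J_{mj}.
\]
The Feynman rules give
\begin{equation}
M_n=2\sum_I\int[d\ell]\prod_{i\in I}\frac{W_{ii'}}{D_i},\qquad
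[d\ell]=\frac{d^4\ell\,d^{-2\e}\mu}{i\pi^{2-\e}r_\Gamma},
\label{loop}
\end{equation}
where $I$ runs over subsets of $\mathbb Z_n$ and $i'$ follows $i$ in $I$. I call a pair
$\{j-1,j\}$ an {\it edge}. Sets $I$ contained in an edge give scaleless integrals and
are omitted. Equation~(\ref{loop}) is the expansion of a scalar determinant in a
background field, so the currents may be taken in any gauge. I use Feynman gauge
until the section on large shifts.

A term with $N$ propagators and numerator $\N(\ell)$ has the representation
\begin{equation}
\int\frac{d^d\ell}{i\pi^{d/2}}\frac{\N}{\prod_I D_i}
=(-1)^N\sum_{r\ge0}\Gamma(N-\tfrac d2-r)\int d\alpha\;\N_r\,\F^{\,r+d/2-N}.
\label{feyn}
\end{equation}
The $\alpha_i$ range over the unit simplex,
$\F=-\sum_{i<j}\alpha_i\alpha_jx_{ij}^2$, and $\N_r=(-\Box/4)^r\N/r!$ is evaluated at
$w=\sum\alpha_ix_i$. A factor of $\mu^2$ in the numerator replaces $d=4-2\e$ by
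$6-2\e$ and multiplies the result by $-\e$~\cite{BM}.

We work in the region $\cal E$ where ${\rm Re}\,x_{ij}^2<0$ for every pair that is not
an edge. Other regions are reached by analytic continuation. For $n=4$, $\cal E$
contains points with real spinors. Given such a point with $n-1$ legs, split one leg
$P$ by setting $\lambda_1=\lambda_2=\lambda_P$ and $\tl_{1,2}=\frac12\tl_P\pm\tilde\xi$.
At $\tilde\xi=0$ the new invariants are $x_{1j}^2=\frac12(x_{0j}^2+x_{2j}^2)<0$. A small
real $\tilde\xi$ therefore gives a point with $\ang{12}=0$, $[12]\ne0$, and all other
invariants negative. A further small deformation makes $s_{12}<0$. So for every
$n\ge5$, $\cal E$ has real points, and complex collinear points on its boundary.

To interchange limits we need some bounds. Write $N=\nu+3$. Let
$\Phi=\sum\alpha_i\alpha_j$, summed over the pairs in $I$ that are not edges, and let
$\Pi=\prod(1-\alpha_{j-1}-\alpha_j)$, taken over the edges in $I$. If $I$ contains
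$\{0,1,2\}$, let $\Phi_0=\Phi-\alpha_0\alpha_2$, let $\Pi_0$ be $\Pi$ without the edges
$\{0,1\}$ and $\{1,2\}$, and substitute
\begin{gather*}
\alpha_i=(1-t)u_i\quad(i=0,1,2),\qquad \alpha_j=t\beta_j\quad(\text{other }j),\\
d\alpha=(1-t)^2t^{\nu-1}dt\,du\,d\beta .
\end{gather*}
Here $u$ and $\beta$ lie on unit simplices, with $\int du=\frac12$. Note that
$\Phi_0\le t$. The symbol $\lesssim$ denotes inequality up to a constant factor.

\medskip\noindent{\bf Lemma.} {\it (a) For $n\ge4$ and $\nu\ge0$, the functions
$\Phi^{-\nu}$ and $\Pi\,\Phi^{-\nu-1}$ are integrable. (b) For $n\ge5$ and $\nu\ge1$, so
are $t\,\Phi_0^{-\nu}$ and $t^2\Pi_0\Phi_0^{-\nu-1}$.}

\medskip\noindent{\it Proof.} (a) Work in the sector where $\alpha_m$ is largest, so
that $\alpha_m\ge1/N$. For $\nu\ge1$, let $\alpha',\alpha''$ belong to the two neighbors
of $m$ in $I$, and let $\sigma$ be the sum of the other $\nu$ parameters. Then
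$\Phi\ge(\sigma+\alpha'\alpha'')/N$. The first claim follows from
\[
\int_0^1d\sigma\,\sigma^{\nu-1}(\sigma+\alpha'\alpha'')^{-\nu}\le1+|\ln\alpha'\alpha''|.
\]

For the second, suppose first that $m$ lies on no edge in $I$. Then
$\Phi\ge(1-\alpha_m)/N$, and $1-\alpha_m$ is a sum of $\nu+2$ parameters, so
$\Phi^{-\nu-1}$ is itself integrable. Otherwise, write each factor of $\Pi$ as the sum
of the parameters off its edge, and expand $\alpha_m\Pi$. The indices in any monomial
include $m$ and do not all lie on one edge in $I$. They must then include a pair
that is not an edge. Hence $\Pi\lesssim\Phi$, and the first claim applies.

(b) We have $\Phi_0\ge t(1-t)\sum\beta_j\chi_j$, where $\chi_3=1-u_2$,
$\chi_{n-1}=1-u_0$, and $\chi_j=1$ otherwise. For $t\le\frac12$,
\begin{equation}
\Phi_0^{-\nu}d\alpha\lesssim\frac{dt}t\,\frac{du\,d\beta}{(\sum\beta_j\chi_j)^\nu},
\qquad
\Gamma(\nu)\int\frac{du\,d\beta}{(\sum\beta_j\chi_j)^\nu}
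=\int\frac{du}{\prod\chi_j}<\infty .
\label{smallt}
\end{equation}
For $t\ge\frac12$, the inequality $\chi_j\ge u_0u_2$ gives $\alpha_0\alpha_2\le\Phi_0$. Thus
$\Phi\le2\Phi_0$, and (a) applies. This proves the first claim.

The second follows as in (a). A set of indices contributing no term to $\Phi_0$ lies
inside $\{0,1,2\}$ or inside another edge. If $m$ lies on an edge in $I$, expanding
$\alpha_mt\Pi_0$ therefore gives $t\Pi_0\lesssim\Phi_0$. If it does not, then
$\Phi_0\ge(1-\alpha_m)/N$. \hfill$\square$

\medskip
Each term of (\ref{loop}) contains the factor $W_{j-1,j}=2\ve_j\cdot(\ell-x_j)$ for
every edge in $I$. I call any integral with this property {\it tame}. Since
$\ve_j\cdot k_j=0$, a tame integral has $|\N_0|\lesssim\Pi$. Also $\Phi\lesssim|\F|$,
locally uniformly in $\cal E$. Part (a) then dominates every term of (\ref{feyn}) that
has a negative power of $\F$ at $d=4$. The other terms have convergent parameter
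integrals, multiplied by ultraviolet poles.

A tame integral is therefore analytic for ${\rm Re}\,\e<0$, apart from the poles of
the $\Gamma$ functions. As $\e\to0^-$ it equals $c_{-1}/\e+c_0+o(1)$. The coefficients
are holomorphic wherever the numerator is holomorphic and the invariants {\it
appearing in its own\/} $\F$ have negative real parts.

\section{Complex Collinear Limits}

Choose a spinor $q$ and rescale the spinors of legs 1 and 2 so that
$\ang{q1}=\ang{q2}=1$. Set
\[
\tau=\ang{12},\qquad P=k_1+k_2,\qquad s=P^2=-\tau[12],\qquad \tl_P=\tl_1+\tl_2 .
\]
Then $\lambda_1-\lambda_2=\tau q$. At $\tau=0$, $P$ is massless with $\lambda_P=\lambda_1$.
Let $U$ be a small neighborhood of a point with $\tau=0$ and $[12]\neq0$, at which all
other invariants have negative real parts. We use $\tau$ as one coordinate on $U$,
and take $\tau\to0$ from within $\cal E$.

To each point of the triangle $u_0+u_1+u_2=1$, $u_i>0$, assign two massless momenta:
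\begin{equation}
\ell_1=\Big(\lambda_1+\frac{u_0}{u_1}\tau q\Big)\big(u_1\tl_1+u_2\tl_P\big),\qquad
\ell_2=\Big(\lambda_2-\frac{u_2}{u_1}\tau q\Big)\big(u_1\tl_2+u_0\tl_P\big).
\label{ells}
\end{equation}
They satisfy $\ell_1+\ell_2=P$, $\ang{\ell_1\ell_2}=\tau/u_1$, and
$[\ell_1\ell_2]=u_1[12]$. Let $B_n$ be the tree amplitude in which gluons 1 and 2 are
replaced by a pair of massless scalars with these momenta. Its normalization is
$B_n=T(\ell_1)$ at $\mu=0$, where
\begin{equation}
T(\ell)=\sum_{\nu\ge0}\ \sum_{2<j_1<\cdots<j_\nu<n}
\frac{W_{2j_1}W_{j_1j_2}\cdots W_{j_\nu n}}{D_{j_1}\cdots D_{j_\nu}} .
\label{chain}
\end{equation}
For example, if only gluon $m$ has negative helicity,
\begin{equation}
B_n=\frac{\ang{\ell_1m}^2\ang{\ell_2m}^2}
{\ang{\ell_1\ell_2}\ang{\ell_23}\cdots\ang{n\ell_1}}.
\label{Bmhv}
\end{equation}
If only $m$ has positive helicity, use square brackets and multiply by $(-1)^n$.

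\medskip\noindent{\bf Theorem 1.} {\it Let $n\ge5$, and let gluons $3,\ldots,n$ have any
helicities. Through order $\e^0$, and up to terms holomorphic at $\tau=0$,
\begin{align}
&M_n(1^+,2^+,\ldots)\simeq\frac1\tau M_{n-1}(P^+,\ldots)\nonumber\\
&\qquad-\frac1\tau\int du\,\Big\{2[12]\,B_n(\ell_1,\ell_2,\ldots)
+\omega(u)\,A_{n-1}(P^+,\ldots)\Big\},
\label{main}
\end{align}
where $\omega(u)=[u_0(1-u_0)+u_2(1-u_2)]/u_1$. The braces are expanded through order
$\tau^0$ before integrating. For the other helicities,
\begin{equation}
M_n(1^\pm,2^\mp,\ldots)=\frac1\tau M_{n-1}(P^-,\ldots)+o(1/\tau),
\label{mixed}
\end{equation}
and $M_n(1^-,2^-,\ldots)$ is holomorphic at $\tau=0$.}

\medskip
The limits $[12]\to0$ follow by parity. The pole $u_1A_{n-1}(P^-)/\tau$ of $B_n$
integrates to the known double pole, $-\frac13[12]A_{n-1}(P^-)/\ang{12}^2$. The next
order is the single pole beneath it. The singularities of the two terms in braces at
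$u_1=0$ cancel, as the proof will show.

The idea is that factorization is naive if we take $\tau\to0$ before $\e\to0$. We
establish this first, and then compute the effect of reversing the order.

\medskip\noindent{\it Factorization at negative $\e$.} Use the reference spinor $q$ for
each positive-helicity gluon of the pair. If the helicities are opposite, give the
negative-helicity gluon its partner's $\tl$ as reference. Equation~(\ref{source}) gives
$J_{02}=q\tl_P/\tau$ for $(+,+)$, $J_{02}=\ve_2/\tau$ for $(+,-)$, and
$J_{02}=\ve_1/\tau$ for $(-,+)$. At $\tau=0$, $\tau J_{02}$ is a polarization vector
$\ve_P^h$, with $h=+$ in the first case and $h=-$ in the other two.

Take non-integer $\e$ with ${\rm Re}\,\e<-n$. Every exponent of $\F$ in (\ref{feyn})
then has real part greater than two, so the parameter integrals are continuous as
$s\to0$. Poles can come only from $J_{02}$ and $J_{2n}$. The latter occurs only for
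$I\subset\{0,1,2\}$, where $\F\propto s$, and these terms tend to zero. In the other
terms, the residue replaces $J_{02}$, wherever it occurs, by $\ve_P^h$. This produces
exactly the diagrams with $n-1$ legs:
\begin{equation}
\lim_{\tau\to0}\tau M_n=M_{n-1}(P^h,\ldots)\qquad({\rm Re}\,\e<-n).
\label{naive}
\end{equation}

\medskip\noindent{\it Identical helicities.} Consider $(1^+,2^+)$, and put
$p=\ell-k_1$. Then $W_{01}=\langle q|p|1]$, $W_{12}=\langle q|p|2]$, and
$\tau W_{02}=W_{01}+W_{12}+[12]$. The Schouten identity gives
\[
W_{01}\langle1|p|2]-W_{12}\langle1|p|1]=-[12]\,p^2 .
\]
Insert $\langle1|p|1]=D_0-D_1$, $\langle1|p|2]=D_1-D_2+\tau W_{12}$, and
$p^2=D_1+\mu^2$. The result is an off-shell form of a familiar massive-scalar
amplitude~\cite{BM},
\begin{equation}
\frac{W_{01}W_{12}}{D_1}+W_{02}=\frac{-[12]\mu^2+W_{12}D_0+W_{01}D_2}{\tau D_1}.
\label{compton}
\end{equation}
The terms of (\ref{loop}) containing both $D_0$ and $D_2$ sum to (\ref{compton}) times
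$T/(D_0D_2)$. Hence
\begin{equation}
\tau M_n=Y-2[12]\,X[T],\qquad X[f]=\int[d\ell]\,\frac{\mu^2f}{D_0D_1D_2},
\label{split}
\end{equation}
where each integral in $Y$ lacks $D_0$ or $D_2$. These integrals are tame, and their
polynomials $\F$ do not contain $s$. Those involving $J_{2n}$ are scaleless. In the
rest, the factor $\tau$ removes the only pole of the numerator. So $Y$ is holomorphic
on $U$, and the two limits commute for it.

Write $T=(2\ell-P)\cdot S_{2n}/s+\widetilde T$. The source $S_{2n}$ and the numerators
in $\widetilde T$ are holomorphic on $U$. Let $\ell_*=u_1k_1+u_2P$. For any $f$ at most
linear in $\ell$, (\ref{feyn}) gives
\begin{equation}
X[f]=\frac{\Gamma(1+\e)}{r_\Gamma}\int du\,(-su_0u_2)^{-\e}f(\ell_*).
\label{linear}
\end{equation}
The $S_{2n}$ term thus drops out of (\ref{naive}), which becomes
\begin{equation}
M_{n-1}(P^+,\ldots)=\big(Y-2[12]X[\widetilde T]\big)_{\tau=0}.
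\label{hard}
\end{equation}
By the Lemma and (\ref{smallt}), the parameter integrals here converge for all
${\rm Re}\,\e<0$. Equation~(\ref{hard}) extends to these values by analyticity.

I claim that $\lim_{\e\to0}X[\widetilde T]$ extends holomorphically to $U$, and that
\begin{equation}
\Big(\lim_{\e\to0}X[\widetilde T]\Big)_{\tau=0}
-\lim_{\e\to0}\Big(X[\widetilde T]_{\tau=0}\Big)
=\int du\,\widetilde T(\ell_*)\Big|_{\tau=\mu=0}.
\label{anomaly}
\end{equation}
For the $\nu=0$ term of $\widetilde T$, which is independent of $\ell$, this follows from
(\ref{linear}). For a term $f=\N/\prod D_j$ with $\nu\ge1$,
\[
X[f]=\frac{(-1)^\nu\e}{r_\Gamma}\sum_r\Gamma(\nu-r+\e)
\int d\alpha\,\N_r\,\F^{\,r-\nu-\e}.
\]
If $r\ge\nu$, the prefactor has a finite limit, and the integral tends to that of a
polynomial, whether or not $\tau=0$. These terms are holomorphic and cancel in
(\ref{anomaly}). If $0<r<\nu$, the integrand is
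$\lesssim\Phi_0^{1-\nu}\le t\Phi_0^{-\nu}$, and the term vanishes in either order of
limits.

This leaves $r=0$. Inside $\cal E$ it vanishes as $\e\to0$, by part (a) of the Lemma. At
$\tau=0$ the region $t\ge\frac12$ likewise gives zero, by part (b). For $t\le\frac12$
we have $\F=t\,[\sum\beta_jQ_j+O(t)]$, where
\[
Q_j=-\sum_{i=0}^2u_ix_{ij}^2=-(\ell_*-x_j)^2 .
\]
The second equality holds because $x_0,x_1,x_2$ are mutually null separated. The
contribution of this region has the form
$\e\int_0^{1/2}dt\,t^{-1-\e}\phi(t,\e)$. By (\ref{smallt}) and dominated convergence,
$\phi$ is bounded and continuous at $(0,0^-)$. The limit is therefore
\[
-\phi(0,0)=-(-1)^\nu\Gamma(\nu)\int\frac{du\,d\beta\;\N(\ell_*)}{(\sum\beta_jQ_j)^\nu}
=-\int du\,f(\ell_*).
\]
This proves (\ref{anomaly}), and shows that its right-hand side converges absolutely.
A similar $\e/\e$ effect underlies the conformal anomaly of finite loop
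integrals~\cite{CS}.

Combining (\ref{split})--(\ref{anomaly}), we find through order $\e^0$
\begin{equation}
M_n\simeq\frac1\tau M_{n-1}(P^+,\ldots)
-\frac1\tau\int du\,\big\{2[12]\,T(\ell_*)\big\}.
\label{offshell}
\end{equation}
It remains to put $T$ on shell. From (\ref{ells}),
\[
\ell_1-\ell_*=\frac\tau2\,q\,\big[\omega\,\tl_P+(u_0-u_2)(\tl_1-\tl_2)\big].
\]
This is of order $\tau$, so at fixed $u$ it matters only in the $1/s$ term of $T$:
\[
2[12]T(\ell_*)=2[12]B_n+2\omega\,S_{2n}\!\cdot(q\tl_P)
+2(u_0-u_2)\,S_{2n}\!\cdot\big(q(\tl_1-\tl_2)\big)+O(\tau).
\]
The second term is $\omega A_{n-1}(P^+,\ldots)$. The third is odd under
$u_0\leftrightarrow u_2$ and integrates to zero. This proves (\ref{main}).

For $(1^-,2^-)$, use the parity conjugate of (\ref{split}). The prefactor of $Y$ is now
proportional to $1/[12]$, and that of $X[T]$ to $\tau/[12]$. We have just seen that
$X[T]$ has at most a simple pole at $\e=0$. The amplitude is therefore holomorphic.

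\medskip\noindent{\it Opposite helicities.} Equation~(\ref{naive}) is gauge invariant, so
we may now let gluons 1 and 2 serve as each other's reference. Both polarizations
are then proportional to one null vector $e$, which is $\lambda_2\tl_1$ for $(+,-)$ and
$\lambda_1\tl_2$ for $(-,+)$. One of them carries a factor $1/\tau$. Since
$e\cdot k_1=e\cdot k_2=0$, we have $J_{02}=W_{02}=0$.

Terms lacking $D_0$ or $D_2$ again contribute to $\tau M_n$ a holomorphic function for
which the limits commute. The remainder is a regular multiple of
\[
\int[d\ell]\,\frac{(e\cdot\ell)^2\,T}{D_0D_1D_2}.
\]
The $\nu=0$ term, which contains the $1/s$ pole, vanishes. Indeed $e\cdot w=0$ there,
and a single $\Box$ cannot remove both factors of $e\cdot\ell$.

For $\nu\ge1$ we have $e\cdot w=O(t)$, so $|\N_0|\lesssim t^2\Pi_0$ and
$|\N_1|\lesssim t$. The $r=0$ integrand in (\ref{feyn}) is then
$\lesssim t^2\Pi_0\Phi_0^{-\nu-1}$. Those with $1\le r\le\nu$ are
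$\lesssim t\Phi_0^{-\nu}$. Those with $r>\nu$, expanded through first order in $\e$, are
$\lesssim1+|\ln\Phi_0|$. These bounds are uniform as $\tau\to0$, and integrable by the
Lemma. The limits therefore commute, and (\ref{naive}) implies (\ref{mixed}). This
completes the proof of Theorem~1. \hfill$\square$

\section{Large Shifts}

Every amplitude whose helicities are not all equal has an adjacent pair that we can
label $(1^-,2^+)$. Shift
\begin{equation}
\tl_1\to\tl_1-z\tl_2,\qquad\lambda_2\to\lambda_2+z\lambda_1 .
\label{shift}
\end{equation}
This moves only one point, $x_1\to x_1-ze$, with $e=\lambda_1\tl_2$.

\medskip\noindent{\bf Theorem 2.} {\it Let $n\ge4$, with any helicities for gluons
$3,\ldots,n$. At a generic real point of $\cal E$, and through order $\e^0$,
$M_n(1^-,2^+,\ldots;z)\to0$ as $z\to\pm i\infty$.}

\medskip\noindent{\it Proof.} I use the gauge $e\cdot J=0$~\cite{Cone}, which Vaman and
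Yao~\cite{VY} and Arkani-Hamed and Kaplan~\cite{AK} used to remove $z$ from the
vertices. Take $\ve_1=e/[12]$ and $\ve_2=e/\ang{12}$. These are independent of $z$, and
$J_{02}=0$. The gauge condition can be imposed on every other current with
$e\cdot K\ne0$, that is, on all but $J_{2n}$. The terms containing $J_{2n}$ vanish, as in
the opposite-helicity case above.

The remaining composite currents are $J=G\,S/K^2$, with
\[
G^{\mu\nu}=\eta^{\mu\nu}-\frac{e^\mu K^\nu+K^\mu e^\nu}{e\cdot K},\qquad
G^{\mu\nu}e_\nu=0 .
\]
We first show, by induction on its length, that a composite current containing a
shifted leg is $O(1/z)$. In this gauge, $z$ appears explicitly in (\ref{source}) only
in multiples of $e$, which $G$ annihilates.

If the current contains one shifted leg, $K^2$ grows linearly in $z$. The growing part
of $G$ multiplies $e\cdot S=\sum(J'\cdot J'')\,e\cdot(K'-K'')$. In each term, the
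subcurrent with the shifted leg is either proportional to $e$, giving zero, or
$O(1/z)$. So $GS=O(1)$ and $J=O(1/z)$.

If the current contains both shifted legs, $K$ is independent of $z$. Every term of
$S$ then contains a shorter composite current with a shifted leg, except for quartic
terms with $\ve_1$ and $\ve_2$ as separate factors. Those vanish in this gauge. The
induction is complete.

In (\ref{feyn}), the $\N_r$ depend on $z$ only through the currents, while
$\F(z)=\F(0)-2z\alpha_1\,e\cdot w$. For imaginary $z$ the real part of $\F$ is
unchanged, so the bounds for tame integrals hold uniformly.

A term containing an $O(1/z)$ current is thus $O(\ln|z|/|z|)$, unless it has a positive
power of $\F$. Since $2r\le N$, this happens only for $N=2$, $r=1$. That term is
proportional to $x_{ij}^2\,J_{ij}\cdot J_{ji}$, up to a logarithm. If $x_{ij}^2$ grows
with $z$, both currents are $O(1/z)$, and the same estimate holds.

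In all other nonzero terms, $\ve_1$ and $\ve_2$ attach directly to the loop through
cubic vertices. The numerator is $(e\cdot\ell)^2$ times a polynomial of degree at most
$\nu+1$. Because $e^2=e\cdot J=0$, the operator $\Box$ acts only on that polynomial.
Hence $r\le(\nu+1)/2$, and the power $r-\nu-1$ of $\F$ is negative. The integrand is zero
where $e\cdot w=0$, and tends to zero almost everywhere else. Dominated convergence
completes the proof. \hfill$\square$

\section{Closing the Bootstrap}

Write $M_n=C_n+R_n$. The cut part $C_n$ is the sum of scalar boxes, triangles and
bubbles given by four-dimensional unitarity, and $R_n$ is rational. Under
(\ref{shift}), the physical poles lie at the zeros $z_j$ of $x_{1j}^2(z)$, for
$j=3,\ldots,n-1$. Call the corresponding singular terms of the amplitude $\Sigma_j$.
Theorem~1 gives $\Sigma_3$, from the pair $(2,3)$. Its parity conjugate gives
$\Sigma_{n-1}$, from the pair $(n,1)$.

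I take two standard ingredients of the bootstrap from the literature, without
rederiving them. The first is multi-particle factorization~\cite{BC,General}. For the
scalar loop, and $4\le j\le n-2$, it reads
\begin{gather*}
\Sigma_j=-\frac1{K^2}\sum_{h=\pm}\big[M_LA_R+A_LM_R-V(K^2)A_LA_R\big],\\
V(K^2)=\frac13\Big(\frac1\e-\ln(-K^2)+\frac83\Big).
\end{gather*}
Here $K=x_{1j}(z)$, $L$ and $R$ are the two sides of the channel, and the spinors of
$-K$ are $i$ times those of $K$. The second is that all other poles of $R_n$ are
spurious. They cancel against $C_n$, so their residues follow from expanding its
integrals~\cite{BlackHat}.

Theorem~2 says that $R_n(z)+C_n(z)\to0$ along a ray. One ray is enough to fix the
polynomial part of a rational function. The constant term of $R_n$ at infinity is
therefore $-{\rm Inf}\,C_n$, where Inf extracts the $z^0$ term of the large-$z$
expansion. Cauchy's theorem applied to $R_n(z)/z$ now gives, for $n\ge5$,
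\begin{equation}
R_n=-{\rm Inf}\,C_n-\sum_{j=3}^{n-1}\Res_{z=z_j}\frac{\Sigma_j(z)-C_n(z)}z
+\sum_{\rm spurious}\Res\frac{C_n(z)}z .
\label{recursion}
\end{equation}
Res denotes the coefficient of the simple pole in the local expansion. No logarithms
survive in it, since the polar part of each numerator is, up to sign, that of $R_n$.
Each coefficient is determined by its values on an open set, so the restriction to
$\cal E$ in the theorems costs no generality.

The right-hand side contains only $C_n$, lower-point one-loop amplitudes, and
four-dimensional massless trees. At most two integrals over the triangle occur. Their
denominators $Q_j$ are linear in $u$, so partial fractions reduce them to dilogarithms,
logarithms and rational functions. The recursion ends on the four-point and
identical-helicity amplitudes, which are known~\cite{BK,Mahlon}. It therefore
determines the rational terms for every helicity configuration.

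\section{Lessons from Explicit Amplitudes}

Suppose first that only gluon $m$ has negative helicity. Then $A_{n-1}(P^+,\ldots)=0$.
With $q=\lambda_m$, (\ref{Bmhv}) becomes
\[
B_n=\frac1{\ang{23}\cdots\ang{n1}}\Big[\frac{u_1}\tau+u_0\frac{\ang{mn}}{\ang{n1}}
+u_2\frac{\ang{m3}}{\ang{23}}+O(\tau)\Big].
\]
Each $u_i$ integrates to $\frac16$. Using the Schouten identity and restoring the spinor
weights, we find that the second line of (\ref{main}) is
\begin{equation}
-\frac13\,\frac{[12]}{\ang{12}}\,
\frac{\ang{m1}^2\ang{m2}^2}{\ang{12}\ang{23}\cdots\ang{n1}}\,
\frac{\ang{n2}\ang{13}}{\ang{n1}\ang{23}} .
\label{oneminus}
\end{equation}
The last factor involves only the neighbors of the pair, like the soft factors that
Bern, Dixon and Kosower found empirically~\cite{BDK1}.

We can compare (\ref{oneminus}) with the known amplitude~\cite{Five,BDK2}
\begin{multline*}
M_5(1^-,2^+,3^+,4^+,5^+)=\frac1{3\ang{34}^2}\Big[-\frac{[25]^3}{[12][51]}\\
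+\frac{\ang{14}^3[45]\ang{35}}{\ang{12}\ang{23}\ang{45}^2}
-\frac{\ang{13}^3[32]\ang{42}}{\ang{15}\ang{54}\ang{32}^2}\Big].
\end{multline*}
For the pair $(4,5)$, the second term is exactly (\ref{oneminus}). The pole of the third
is $M_4/\ang{45}$, and the first is regular.

Now let gluons $1$, $2$ and $m$ have positive helicity and all others negative, with
$n$ and $m$ arbitrary. By parity, these are the next-to-MHV (NMHV) amplitudes in which
two of the three negative helicities are adjacent. There is no double pole. At
$\tau=0$ define
\[
a=\frac{[n1]}{[nP]},\quad\tilde a=\frac{[23]}{[P3]},\quad
g=\frac{[1m]}{[Pm]}-a,\quad\tilde g=\frac{[2m]}{[Pm]}-\tilde a,\quad
\kappa=g+\tilde g=1-a-\tilde a ,
\]
and put $v=u_2+au_1$, $\tilde v=u_0+\tilde au_1$. Theorem~1 gives
$\tau M_n\to M_{n-1}(P^+)+\rho\,A_{n-1}(P^+)$, with
\[
\rho=\int du\,\Big[\frac{2(v+gu_1)^2(\tilde v+\tilde gu_1)^2}{u_1v\tilde v}-\omega\Big].
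\]
Since $v+\tilde v+\kappa u_1=1$, the integrand equals
\begin{align*}
&(2a-1)u_0+(2\tilde a-1)u_2+4g\tilde v+4\tilde gv
+2(a\tilde a+4g\tilde g-g^2-\tilde g^2)u_1\\
&\quad+2g^2\,\frac{u_1+(\tilde g-g)u_1^2}v
+2\tilde g^2\,\frac{u_1+(g-\tilde g)u_1^2}{\tilde v}
+2g^2\tilde g^2\frac{u_1^3}{v\tilde v}.
\end{align*}
The integrals with one denominator are $\int du\,u_1^p/v=h_p(a)/(p+1)$, where
\[
h_0(a)=-\frac{\ln a}{1-a},\qquad h_p(a)=\frac{h_{p-1}(a)-1/p}{1-a}.
\]
Inserting $\kappa u_1=1-v-\tilde v$ three times reduces the last term to these and to
$\int du/(v\tilde v)={\cal L}/\kappa$. Integrating in the variables $v,\tilde v$ gives
\[
{\cal L}={\rm Li}_2(1-a)+{\rm Li}_2(1-\tilde a)+\ln a\ln\tilde a-\frac{\pi^2}6 .
\]
The result, for all $n$ and $m$, is
\begin{align}
\rho={}&\tfrac13\big[(a+2g)(\tilde a+2\tilde g)+g(1-g)+\tilde g(1-\tilde g)\big]
\nonumber\\
&+g^2\big[h_1(a)+\tfrac23(\tilde g-g)h_2(a)\big]
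+\tilde g^2\big[h_1(\tilde a)+\tfrac23(g-\tilde g)h_2(\tilde a)\big]\nonumber\\
&+2g^2\tilde g^2\Big[\frac{\cal L}{\kappa^4}
-\sum_{p=0}^2\frac{h_p(a)+h_p(\tilde a)}{(p+1)\,\kappa^{3-p}}\Big].
\label{rho}
\end{align}
In a real collinear limit $g,\tilde g\to0$, and $\rho$ reduces to the known splitting
function $\frac13a(1-a)$~\cite{Unitarity}. For complex momenta it contains dilogarithms
and depends on the distant gluon $m$. No rational soft factor could reproduce it.

The case $n=5$, $\tilde g=0$ tests the theorem outside the self-dual sector. Up to
parity and relabeling, it is the channel that ref.~\cite{General} singled out as not
understood. The known amplitude~\cite{Five} for helicities $(1^-,2^-,3^+,4^+,5^+)$ can
be written
\begin{align*}
M_5={}&A_5\Big[\frac{V(s_{23})+V(s_{51})}2+\frac{E+E'}6\,L_0
-\frac{EE'(E+E')}3\,L_2+\frac{EE'}{6a}\Big]\\
&+\frac{[35]^2}{3[23][51]\ang{34}\ang{45}}
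\Big(\ang{12}-\frac{\ang{35}[35]}{[12]}\Big),
\end{align*}
where $a=s_{23}/s_{51}$, $L_0=-h_0(a)$, $L_2=1/(2a)-h_2(a)$, and
\[
E=\frac{\ang{23}[34]\ang{41}}{\ang{12}s_{51}},\qquad
E'=\frac{\ang{24}[45]\ang{51}}{\ang{12}s_{51}} .
\]
Take the pair $(3,4)$, and set $b=a+g=[35]/[P5]$. At $\lambda_3=\lambda_4$, momentum
conservation gives $E=-g$ and $E'=1-b$. The second line has residue
$A_4b^2(1-b)/(3a)$. Subtracting $M_4=V(s_{51})A_4$ leaves
\begin{align*}
\rho&=-\frac g3L_0+\frac{g(1-b)(1-b-g)}3L_2+\frac{(1-b)(2b^2-g)}{6a}\\
&=\tfrac13a(1-a)+g(1-a)-g^2+g^2h_1(a)-\tfrac23g^3h_2(a).
\end{align*}
This is (\ref{rho}) at $\tilde g=0$, in both its logarithmic and its rational terms.

\end{document}
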